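\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\begin{document}

\title{The 1-d Villain sine-Gordon model at its freezing transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-dual Villain sine-Gordon model, introduced by Narayan and Shastry for
a two dimensional Coulomb gas on a one dimensional lattice, is solved exactly
at its self-dual temperature. Its kinks are shown to be the charges on a ring
of conducting strips, and their generating function to be an explicit Fredholm
determinant for every system size. At filling $f$ the density correlations
decay with exponent $(2/\pi^2)\arcsin^2(2^{-1/2}\sin\pi f)$. At half filling
this is $1/8$, the value seen in simulations. The solution extends to a line
of models with continuously varying exponents, and yields power law bounds for
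all other propagators. Connections with the Ising model, dissipative quantum
mechanics and entanglement entropies are described.
\end{abstract}
\maketitle

\section{Introduction}

The square of a wavefunction of the Haldane--Shastry type is the Boltzmann
weight of a two dimensional Coulomb gas whose particles sit on the sites of a
ring. Narayan and Shastry \cite{ns} argued that at filling
$f=1/2,1/3,\ldots$ this gas freezes at the inverse temperature $\beta=2/f^2$.
Their exact results concern a model of its long wavelength behavior, the
Villain sine-Gordon (VsG) model. Each of $N$ particles carries a real
displacement $u_j$ and an integer height $\xi_j$, with
\begin{equation}
\beta H=\frac{\pi\beta}{2}\sum_q h_q|\tilde u_q|^2
+\frac{\pi\beta}{2\alpha}\sum_j(u_j-f\xi_j)^2 .
\label{vsg}
\end{equation}
Tildes denote unitary Fourier transforms, and configurations related by
$(u,\xi)\to(u+f,\xi+1)$ are identified. The propagator $h_q=|q|+O(q^2)$ is
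even, continuous, and positive for $q\ne0$. The parameter $\alpha=f^2/4\pi g$
is set by the strength $g$ of the lattice potential, and $\alpha=0$ means
$u=f\xi$. Density correlations are expressed through
\begin{equation}
C^{(\nu)}(r)=\big\langle e^{2\pi i\nu(u_r-u_0)}\big\rangle ,\qquad \nu=1,2,\ldots
\end{equation}
Integrating out the $u$'s leaves the heights with the weight
\begin{equation}
\exp\Big[-\pi K\sum_q w_q|\tilde\xi_q|^2\Big],\qquad
w_q=\frac{h_q}{1+\alpha h_q},\qquad K=\frac{\beta f^2}{2}.
\label{rough}
\end{equation}
We specify a model by $w$ and by any $\alpha\ge0$ with $\alpha w_q\le1$. For
$w_q=\omega_q\equiv2|\sin(q/2)|$ it is self-dual under $K\to1/K$ \cite{ns},
and Eq.~(\ref{rough}) is the discrete Gaussian chain of Kjaer and Hilhorst
\cite{kh}.

Little is known exactly at $K=1$. Duality determines the variance of height
differences \cite{kh,chb}, but not $C^{(\nu)}$. The rigorous results of
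Refs.~\cite{fz,garban} concern very large or very small $K$. The
renormalization group gives $C^{(1)}\sim r^{-4/\beta}$ for $K<1$ and long range
order for $K>1$. At $K=1$ and $f=1/2$, Narayan and Shastry found that treating
the heights as Gaussian with the known variance gives an exponent $1/4$, whereas
their simulation gave about $1/8$. For the continuum sine-Gordon model,
conformal field theory \cite{cklm,pt} relates the exponents at the transition to
the mobility \cite{lw}, and this relation has recently been confirmed
numerically for a lattice height model \cite{pbm}. We know of no published
derivation of it for the chain of Eq.~(\ref{rough}).

In this work we solve the self-dual model at $K=1$. It is the member
$\rho=1/2$ of a family that can be solved for all $0<\rho<1$:
\begin{equation}
w^{(\rho)}_q=\omega_q\,\frac{F_s(1-\mu)}{F_s(\mu)},\qquad
F_s(x)={}_2F_1(s,1-s;1;x),\qquad s=\frac{q}{2\pi},\qquad
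\mu=\sin^2\frac{\pi\rho}{2},
\label{family}
\end{equation}
where $0<q<2\pi$. For every $N$ we obtain the full characteristic function of
the height differences as an explicit determinant. For $N\to\infty$ and every
real $t$ we prove that, as $r\to\infty$,
\begin{equation}
G_r(t)\equiv\big\langle e^{2\pi it(\xi_r-\xi_0)}\big\rangle
=\big[c_\rho(t)+o(1)\big]\,r^{-\eta_\rho(t)},\qquad
\eta_\rho(t)=\frac{2}{\pi^2}\arcsin^2\big(\sqrt\mu\,\sin\pi t\big),
\label{main}
\end{equation}
with $0<c_\rho(t)<\infty$, and that $C^{(\nu)}$ has the exponent
$\eta_\rho(\nu f)$ for all allowed $g$. This is the relation of
Ref.~\cite{lw}, with the mobility $\mu$ now computed from the lattice
couplings.

In Section II we construct a conductor representation and a fermion
representation of the chain, and prove that they agree. The correlation
functions are evaluated in Section III. Section IV uses them to bound the
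correlations for an arbitrary propagator. The relation to earlier work, and the
limits of the solution, are discussed in Section V.

\section{Conductor and fermion representations}

We set $K=1$ in this section, and work with the kink charges
$m_j=\xi_{j+1}-\xi_j$. These range over all \emph{neutral} integer vectors,
those with $\sum_jm_j=0$. Their weight is $\exp[-\pi(m,Bm)]$, where $B$ has the
eigenvalues $B_q=w_q/\omega_q^2$.

\subsection{Conductor representation}

Consider $N$ disjoint intervals $E_j=[a_j,b_j]$ on the real axis, with union
$E$, as conductors in the plane. Given neutral charges $m_j$, let $\sigma$ be
the equilibrium charge density. Then $\int_{E_j}\sigma=m_j$, and the potential
$\varphi(z)=-\int\sigma(x)\ln|z-x|\,dx$ is continuous and takes a constant
value on each $E_j$, which we call $\pi(Bm)_j$. By Green's identity, $B$ is a
symmetric positive form on neutral vectors. It is conformally invariant.

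We claim that the chain with $w=w^{(\rho)}$ has the same $B$ as the conductors
$E_j=[j-\rho/2,j+\rho/2]$ on the cylinder $z\equiv z+N$. This geometry is
brought to the previous one by
\begin{equation}
z\to\tan\big[\pi(z-x_0)/N\big],
\label{map}
\end{equation}
with $|x_0|\le1/2$ chosen so that $x_0+N/2$ lies in a gap.

To prove the claim, define in the upper half plane
\begin{equation}
\Phi_q(z)=\frac{e^{i(q-\pi)z}}{R(z)},\qquad R(z)=\sqrt{2\cos2\pi z-2\cos\pi\rho},
\end{equation}
with $R\sim e^{-i\pi z}$ at $i\infty$. The function $R$ is positive on $E_0$,
equals $-i|R|$ on the next gap, and changes sign under $z\to z+1$. Let
$\varphi$ be the complex harmonic function that vanishes at $i\infty$ and obeys
\begin{equation}
d\varphi=i\big(\Phi_q\,dz-\overline{\Phi_{2\pi-q}}\;d\bar z\big).
\end{equation}
Then $\varphi(z+1)=e^{iq}\varphi(z)$, and on the real axis
\begin{equation}
\partial_x\varphi=ie^{i(q-\pi)x}\big(1/R-1/\bar R\big),\qquad
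\partial_y\varphi=-e^{i(q-\pi)x}\big(1/R+1/\bar R\big).
\end{equation}
The first vanishes on the conductors and the second on the gaps. Extended
evenly to the lower half plane, $\varphi$ is therefore the potential of charges
$m_j=e^{iqj}m_0$, with $\sigma=-\partial_y\varphi/\pi$. Integrating over $E_0$
and over the next gap gives
\begin{equation}
m_0=\frac2\pi I(\rho),\qquad
(e^{iq}-1)\,\varphi|_{E_0}=2ie^{iq/2}I(1-\rho),\qquad
I(\rho)=\int_{-\rho/2}^{\rho/2}\frac{\cos(q-\pi)x}{R(x)}\,dx ,
\end{equation}
so that
\begin{equation}
B_q=\frac{\varphi|_{E_0}}{\pi m_0}=\frac1{\omega_q}\,\frac{I(1-\rho)}{I(\rho)} .
\label{Bq}
\end{equation}
The Mehler--Dirichlet integral for Legendre functions gives
$2I(\rho)=P_{-s}(\cos\pi\rho)=F_s(\mu)$, which proves the claim. For
$\rho=1/2$ the two integrals cancel: the self-dual chain is the array in which
conductors and gaps have equal widths.

\subsection{Fermion representation}

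We return to an arbitrary set $E$ on the real axis. For $\psi\in L^2(E)$, the
Cauchy integral and its boundary values from above and below are
\begin{equation}
\Psi(z)=\frac1{\pi i}\int_E\frac{\psi(y)\,dy}{y-z},\qquad \Psi_\pm=S\psi\pm\psi .
\label{cauchy}
\end{equation}
Here $S$, the principal value integral, is self-adjoint on $L^2(E)$ with
$\|S\|\le1$. The functions $\Psi$ form the space ${\cal H}$ of all functions
that are holomorphic off $E$ and lie in the Hardy space $H^2$ of both half
planes. The same correspondence holds with $L^p$ and $H^p$ for $1<p<\infty$
\cite{duren}.

The central object is the real unitary operator $U=(1-iS)(1+iS)^{-1}$. If
$\chi=(1+iS)\psi$, then
\begin{equation}
\sqrt2\,\chi=e^{i\pi/4}\Psi_+-e^{-i\pi/4}\Psi_-,\qquad
\sqrt2\,U\chi=e^{-i\pi/4}\Psi_+-e^{i\pi/4}\Psi_- .
\label{chi}
\end{equation}
To find its kernel, introduce
\begin{equation}
\Lambda(z)=\prod_j\Big(\frac{z-b_j}{z-a_j}\Big)^{1/4},\qquad \Lambda(\infty)=1 .
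\end{equation}
On $E$ its boundary values are $e^{\pm i\pi/4}\gamma$, with $\gamma=|\Lambda|$.
By H\"older's inequality $\Lambda\Psi$ lies in $H^{6/5}$ of both half planes.
By Eq.~(\ref{chi}), the difference of its boundary values is
$\sqrt2\,\gamma\chi$ and their sum is $i\sqrt2\,\gamma\,U\chi$. Hence
\begin{equation}
U=-i\gamma^{-1}S\gamma,\qquad U(x,y)=\frac{\gamma(y)}{\pi\gamma(x)\,(x-y)} .
\label{U}
\end{equation}

Let $1_j$ denote the projection onto $L^2(E_j)$, and regard a vector
$\lambda\in{\mathbb C}^N$ as the operator $\sum_j\lambda_j1_j$. The commutator
$[1_j,S]$ has an analytic kernel on $E\times E$, so it is of trace class, and
the same is then true of $[1_j,U]$. We can thus define a free fermion
determinant, entire in $\lambda$, by
\begin{equation}
D(\lambda)=\det\big(e^{-\lambda}T_\lambda\big),\qquad
T_\lambda=\tfrac12\big(e^\lambda+U^*e^\lambda U\big).
\label{D}
\end{equation}
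We use the standard properties of Fredholm determinants \cite{simon} without
comment. Equation (\ref{chi}) shows that
\begin{equation}
(\chi,T_\lambda\chi)=\tfrac12\int_Ee^{\lambda}\big(|\Psi_+|^2+|\Psi_-|^2\big)\,dx .
\label{form}
\end{equation}
For real $\lambda$ the operator $T_\lambda$ is real, positive and invertible.
Since $D(0)=1$, it follows that $D(\lambda)>0$, and
\begin{equation}
\partial_j\ln D=\Tr\big[(\partial_jT_\lambda)T_\lambda^{-1}-1_j\big].
\label{dlog}
\end{equation}

For an invertible operator $X$ with $[1_j,X]$ of trace class, put
$\iota_j(X)=\Tr(X^{-1}1_jX-1_j)$. This is additive under products. Now
\begin{equation}
(k+1)\Tr\big(S^k[1_j,S]\big)=\Tr\,[1_j,S^{k+1}]=0,
\end{equation}
because a commutator with $1_j$ is block off-diagonal. Approximating
$(1\pm iS)^{-1}$ by polynomials in $S$, we obtain $\iota_j(1\pm iS)=0$. In
particular,
\begin{equation}
\partial_jD(0)=\tfrac12\,\iota_j(U)=0 .
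\label{mean}
\end{equation}

\subsection{Relationship between the representations}

We now show that $D$ is the generating function of the charges on the
conductors. The method is to prove that it has the quasi-periodicity of a theta
function.

Fix a neutral integer vector $n$, with equilibrium density $\sigma$, and let
\begin{equation}
P(z)=\exp\Big[-\int\sigma(x)\ln(z-x)\,dx\Big].
\end{equation}
This is single valued off $E$ because the $n_j$ are integers. Both $P$ and
$1/P$ are bounded, and $|P_\pm|^2=e^{2\pi(Bn)_j}$ on $E_j$. Multiplication by
$P$ therefore maps ${\cal H}$ onto itself. In terms of $\psi$ it is the
operator
\begin{equation}
M=\tfrac12(P_++P_-)+\tfrac12(P_+-P_-)S ,
\end{equation}
so $[1_j,M]$ is of trace class. With $M'=(1+iS)M(1+iS)^{-1}$,
Eq.~(\ref{form}) gives $T_{\lambda+2\pi Bn}=M'^*\,T_\lambda M'$. Since
$\iota_j(M')=\iota_j(M)$, Eq.~(\ref{dlog}) yields
\begin{equation}
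\partial_j\ln D(\lambda+2\pi Bn)=\partial_j\ln D(\lambda)+\overline{\iota_j(M)} .
\label{shift}
\end{equation}

The last term is a winding number. On ${\cal H}$, the projection $1_j$ sends
$\Psi$ to $(2\pi i)^{-1}\oint\Psi(\zeta)\,d\zeta/(z-\zeta)$, where the contour
encircles only $E_j$ and $z$ lies outside it. Thus
\begin{equation}
(M^{-1}1_jM-1_j)\Psi(z)=\oint\frac{d\zeta}{2\pi i}\,k_\zeta(z)\Psi(\zeta),\qquad
k_\zeta(z)=\frac{P(\zeta)/P(z)-1}{z-\zeta},
\end{equation}
and this holds for all $z\notin E$ by analytic continuation. As
$k_\zeta\in{\cal H}$, the right side is an integral of rank one operators, with
traces $k_\zeta(\zeta)=-P'(\zeta)/P(\zeta)$. Therefore $\iota_j(M)=n_j$, and
Eq.~(\ref{shift}) integrates to
\begin{equation}
D(\lambda+2\pi Bn)=c_n\,e^{(n,\lambda)}D(\lambda),\qquad c_n>0 .
\label{quasi}
\end{equation}

The function $D$ has period $2\pi i$ in each $\lambda_j$, and is unchanged when
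a constant is added to $\lambda$. It therefore has a Laurent expansion over
neutral integer vectors, which we write as
$D=\sum_md_m\exp[-\pi(m,Bm)+(\lambda,m)]$. By Eq.~(\ref{quasi}), $d_m$ is a
positive multiple of $d_{m-n}$, with a factor that depends only on $n$. Hence
$d_m=d_0e^{(\lambda^0,m)}$ for some real neutral $\lambda^0$. The sum
$\sum_m\exp[-\pi(m,Bm)+(\lambda^0,m)]$ is an even and strictly convex function
of $\lambda^0$, so Eq.~(\ref{mean}) forces $\lambda^0=0$. We have proved that
\begin{equation}
\big\langle e^{(\lambda,m)}\big\rangle
=\det\Big[\tfrac12\big(1+e^{-\lambda}U^*e^{\lambda}U\big)\Big].
\label{solution}
\end{equation}

For $\lambda=i\theta$ with $\theta$ real, the left side is positive by Poisson
summation, and $W=e^{-i\theta}U^*e^{i\theta}U$ is unitary. Using
$|1+W|^2=4-|1-W|^2$, we get
\begin{equation}
\big\langle e^{i(\theta,m)}\big\rangle^2
=\det\Big(1-\tfrac14[U,e^{i\theta}]^*[U,e^{i\theta}]\Big).
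\label{square}
\end{equation}
Let $J$ be a set of conductors, $\bar J$ its complement, and $m(J)$ its total
charge. Define the blocks $Y=1_JU1_{\bar J}$, $Y'=1_{\bar J}U1_J$ and
$U_{JJ}=1_JU1_J$. For $\theta=2\pi t\,1_J$, the right side of
Eq.~(\ref{square}) is
$\det(1-\sin^2\!\pi t\;YY^*)\det(1-\sin^2\!\pi t\;Y'^*Y')$. On the conductors
in $J$, unitarity gives
\begin{equation}
YY^*=1-U_{JJ}U_{JJ}^*,\qquad Y'^*Y'=1-U_{JJ}^*U_{JJ}.
\end{equation}
Positivity at $t=1/2$ shows that $U_{JJ}$ is invertible. By its polar
decomposition the two determinants are then equal, and
\begin{equation}
\big\langle e^{2\pi it\,m(J)}\big\rangle=\det\big(1-\sin^2\!\pi t\;YY^*\big).
\label{Ydet}
\end{equation}

Finally, undoing the map (\ref{map}) as a unitary change of variables gives the
kernel for the ring:
\begin{equation}
U(x,y)=\frac{\gamma(y)/\gamma(x)}{N\sin[\pi(x-y)/N]},\qquad
\gamma(x)=\bigg|\frac{\sin\pi(x-\rho/2)}{\sin\pi(x+\rho/2)}\bigg|^{1/4}.
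\label{ring}
\end{equation}
Equations (\ref{solution}) and (\ref{ring}) solve the chain for every $N$.

\section{Exact correlations in Villain-sine-Gordon theory}

Throughout this section $K=1$ and $w=w^{(\rho)}$, except where stated. Since
$G_r(t)$ is even and has period one in $t$, it suffices to take $0<t\le1/2$.

\subsection{Half filling}

At $t=1/2$, Eq.~(\ref{Ydet}) is $\det(U_{JJ}U_{JJ}^*)$, which can be evaluated
in closed form. We work on the real axis. Let $U_J$, $\Lambda_J$ and $\gamma_J$
be defined from the conductors in $J$ alone. On these conductors
$\gamma=\gamma_Je^v$, where
\begin{equation}
v(x)=\frac14\sum_{k\in\bar J}\ln\Big|\frac{x-b_k}{x-a_k}\Big|
=-\frac14\sum_{k\in\bar J}\int_{E_k}v_c(x)\,dc,\qquad v_c(x)=\frac1{x-c}.
\label{v}
\end{equation}
By Eq.~(\ref{U}), $U_{JJ}=e^{-v}U_Je^v$. With $v'=U_JvU_J^*$, it follows that
\begin{equation}
\det(U_{JJ}U_{JJ}^*)=\det\big(e^{-2v}e^{2v'}\big)=\exp\big[2\Tr(v'-v)\big].
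\label{exptr}
\end{equation}
The last step comes from differentiating $\ln\det(e^{-pv}e^{pv'})$ in $p$, once
$v'-v=[U_J,v]U_J^*$ is known to be of trace class.

Both this fact and the value of the trace follow from the case $v=v_c$, for
which $[U_J,v_c]=\pi^{-1}|\gamma_J^{-1}v_c\rangle\langle\gamma_Jv_c|$ has rank
one. Comparing boundary values shows that
$[\Lambda_J^2(z)-\Lambda_J^2(c)]/(z-c)$ is the Cauchy integral (\ref{cauchy})
of $i\gamma_J^2v_c$, and that $\Lambda_J^{-2}-1$ is that of $-i\gamma_J^{-2}$.
These two statements give
\begin{equation}
U_J(\gamma_Jv_c)=\Lambda_J^2(c)\,\gamma_J^{-1}v_c,\qquad
\frac1\pi\int\gamma_J^{-2}v_c^2\,dx=-\big(\Lambda_J^{-2}\big)'(c),
\end{equation}
and therefore
\begin{equation}
\Tr\big([U_J,v_c]U_J^*\big)=\frac{2\Lambda_J'(c)}{\Lambda_J(c)}
=\frac12\sum_{j\in J}\big[v_c(a_j)-v_c(b_j)\big].
\end{equation}
Integrating over $c$ as in Eq.~(\ref{v}) and substituting in
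Eq.~(\ref{exptr}), we find
\begin{equation}
\big\langle(-1)^{m(J)}\big\rangle=\prod_{j\in J,\;k\in\bar J}
\bigg|\frac{(a_j-b_k)(b_j-a_k)}{(a_j-a_k)(b_j-b_k)}\bigg|^{1/4}
=\prod_{j\in J,\;k\in\bar J}
\bigg[1-\frac{\sin^2(\pi\rho/N)}{\sin^2[\pi(j-k)/N]}\bigg]^{1/4},
\label{parity}
\end{equation}
where the second form applies to the ring. This gives every correlation of an
even number of the parities $(-1)^{\xi_j}$. For $N=2$ and $\rho=1/2$ it reduces
to the classical value $\vartheta_4(i)/\vartheta_3(i)=2^{-1/4}$.

For $J=\{0,\ldots,r-1\}$ and $N\to\infty$, there are $2\min(d,r)$ pairs $(j,k)$
at distance $d$. Hence
\begin{equation}
G_r(1/2)=\Pi_r(\rho)^{1/2},\qquad
\Pi_r(\delta)\equiv\prod_{d\ge1}\Big(1-\frac{\delta^2}{d^2}\Big)^{\min(d,r)}
\sim{\sf G}(1+\delta)\,{\sf G}(1-\delta)\,r^{-\delta^2}.
\label{Pi}
\end{equation}
The asymptotic form follows from the Weierstrass product for the Barnes
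function ${\sf G}$. This proves Eq.~(\ref{main}) at $t=1/2$.

The product $\Pi_r(1/2)$ is the diagonal spin correlation of the critical
square lattice Ising model \cite{mw}. For the self-dual chain we thus have
\begin{equation}
\big\langle(-1)^{\xi_r-\xi_0}\big\rangle
=\langle\sigma_{0,0}\,\sigma_{r,r}\rangle_{\rm Ising}^{1/2}
\sim0.8031\ldots\;r^{-1/8},
\end{equation}
where the equality holds at every distance.

\subsection{General filling}

Let $0<t<1/2$ and $J=\{0,\ldots,r-1\}$. As $N\to\infty$, the block $Y$ of
Eq.~(\ref{ring}) converges in Hilbert--Schmidt norm, by dominated convergence.
Its limit $Y_r$ has the kernel $\gamma(y)/[\pi\gamma(x)(x-y)]$ and obeys
$\|Y_r\|\le1$. So $G_r(t)=\det(1-X_rX_r^*)$, with $X_r=Y_r\sin\pi t$.

At long distances only the integrals of $\gamma^{\pm2}$ over a conductor matter.
The function $[\sin\pi(z-\rho/2)/\sin\pi(z+\rho/2)]^{1/2}$ is periodic and
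holomorphic in the upper half plane, so its mean over a period equals its
limit $e^{i\pi\rho/2}$ at $i\infty$. On the real axis its imaginary part is
$\gamma^2$ on $E$ and zero elsewhere. Using also $\gamma(-x)=1/\gamma(x)$, we
obtain
\begin{equation}
\int_{E_j}\gamma^{\pm2}\,dx=\sin(\pi\rho/2)=\sqrt\mu .
\label{norm}
\end{equation}
The functions $e_j=\mu^{-1/4}\gamma^{-1}1_j$ are therefore orthonormal, as are
$e'_k=\mu^{-1/4}\gamma\,1_k$.

Define a phase shift $0<\delta<\rho/2$ and a matrix $V$ by
\begin{equation}
\sin\pi\delta=\sqrt\mu\,\sin\pi t,\qquad
V_{jk}=\frac{\sin\pi\delta}{\pi(j-k+\delta)} .
\end{equation}
The Fourier transform of $V$ is $e^{i\delta(\pi-q)}$ for $0<q<2\pi$, so $V$ is
unitary. We compare $X_r$ with
\begin{equation}
H_r=\sum_{j\in J,\;k\in\bar J}V_{jk}\,|e_j\rangle\langle e'_k| ,
\label{H}
\end{equation}
whose kernel is that of $X_r$ with $x-y$ replaced by $j-k+\delta$. Unitarity of
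$V$, Cauchy's determinant formula and the product formula for the sine give
\begin{equation}
\det(1-H_rH_r^*)=\Big(\det_{j,k\in J}V_{jk}\Big)^2
=\bigg[\Big(\frac{\sin\pi\delta}{\pi\delta}\Big)^r\,
\prod_{d=1}^{r-1}\Big(1-\frac{\delta^2}{d^2}\Big)^{d-r}\bigg]^2=\Pi_r(\delta)^2 .
\end{equation}
It is shown in the Appendix that the ratio of $\det(1-X_rX_r^*)$ to this
determinant tends to a finite positive limit. The exponent of $G_r(t)$ is thus
$2\delta^2$, which completes the proof of Eq.~(\ref{main}).

\subsection{Finite lattice potential}

For $\alpha=0$ we have $C^{(\nu)}(r)=G_r(\nu f)$. We now show that a finite $g$
does not change the exponent. The argument holds for any $w$ and $K$.

Write $A=Kw$ and $Q(x)=\pi(x,A^{-1}x)$ for real neutral $x$. Poisson summation
over neutral integer vectors $n$ gives
\begin{equation}
{\cal G}_A(x)\equiv\big\langle e^{2\pi i(x,\xi)}\big\rangle
=\sum_ne^{-Q(x+n)}\Big/\sum_ne^{-Q(n)} .
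\label{poisson}
\end{equation}
Thus ${\cal F}=-\ln{\cal G}_A$ is finite and nonnegative, and $Q-{\cal F}$ is
convex, being the logarithm of a Laplace transform. For all real $p$,
\begin{equation}
0\le{\cal F}(x+py)\le{\cal F}(x)+p\,\partial_y{\cal F}(x)+p^2Q(y).
\end{equation}
This requires $(\partial_y{\cal F})^2\le4{\cal F}Q(y)$, which integrates to
\begin{equation}
\big|{\cal F}(x+y)^{1/2}-{\cal F}(x)^{1/2}\big|\le Q(y)^{1/2}.
\label{lip}
\end{equation}

Given $\xi$, the $u$'s in Eq.~(\ref{vsg}) are Gaussian, with mean
$f(1-\alpha w)\xi$ and covariance $\alpha(1-\alpha w)/\pi\beta$. With
$x_j=\nu f(\delta_{j,r}-\delta_{j,0})$, this gives
$C^{(\nu)}(r)=e^{-a}\,{\cal G}_A(x-\alpha wx)$. Since $0\le\alpha w\le1$, both
$a$ and $Q(\alpha wx)$ lie between $0$ and $4\pi\nu^2\alpha/\beta$. Hence,
uniformly in $N$ and $r$,
\begin{equation}
\ln C^{(\nu)}(r)=\ln G_r(\nu f)+O\big(1+|\ln G_r(\nu f)|^{1/2}\big).
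\label{finiteg}
\end{equation}
For $K=1$ and $w=w^{(\rho)}$, any $N\to\infty$ limit therefore satisfies
\begin{equation}
\ln C^{(\nu)}(r)=-\eta_\rho(\nu f)\ln r+O\big(\sqrt{\ln r}\big).
\label{final}
\end{equation}
In the self-dual model the exponent of $C^{(1)}$ is $1/8$ at $f=1/2$,
$(2/\pi^2)\arcsin^2\sqrt{3/8}$ at $f=1/3$, and $1/18$ at $f=1/4$.

\section{Bounds for general propagators}

Duality singles out $\beta=2/f^2$ only for one propagator. The solvable family
is wide enough to do so for all of them. Put $\kappa=s(1-s)\le1/4$ and
$\ell(x)=-\ln(1-x)$. The hypergeometric series can be written as
\begin{equation}
F_s(x)=1+\kappa\sum_{n\ge1}\frac{x^n}{n}\prod_{k=1}^{n-1}
\Big[1+\frac{\kappa}{k(k+1)}\Big],
\end{equation}
so that $1+\kappa\ell(x)\le F_s(x)\le1+2\kappa\ell(x)$. This shows that
$w^{(\rho)}_q=|q|+O(q^2)$. It also shows that for any constant $b$ we have
$w^{(\rho)}/\omega\ge1+b\kappa$ once $\rho$ is small enough. Moreover
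$w^{(\rho)}w^{(1-\rho)}=\omega^2$. Any $w$ allowed in Eq.~(\ref{rough}) has
$w/\omega$ between $(1+b\kappa)^{-1}$ and $1+b\kappa$ for some $b$.
Consequently there is a $\rho>0$ for which
\begin{equation}
w^{(1-\rho)}_q\le w_q\le w^{(\rho)}_q\qquad\text{for all }q .
\label{sandwich}
\end{equation}

To compare correlations we use a theorem of Regev and Stephens-Davidowitz
\cite{rsd}. For any lattice and any positive form $Q$, the ratio of sums in
Eq.~(\ref{poisson}) obeys
${\cal G}(x+z)\,{\cal G}(x-z)\ge{\cal G}(x)^2{\cal G}(z)^2$. In particular,
\begin{equation}
e^{p}\,{\cal G}(x+z)+e^{-p}\,{\cal G}(x-z)\ge2\,{\cal G}(x)\,{\cal G}(z)
\qquad\text{for all real }p .
\label{rsd}
\end{equation}
If $A'\ge A$, a Gaussian transformation gives
\begin{equation}
{\cal G}_{A'}(x)=\overline{{\cal G}_A(x+z)}\Big/\,\overline{{\cal G}_A(z)},
\label{hs}
\end{equation}
where the bar is an average over a centered Gaussian $z$ with covariance
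$(A'-A)/2\pi$. Symmetrizing in $z$ and using Eq.~(\ref{rsd}) with $p=0$, we
recover the monotonicity ${\cal G}_{A'}\ge{\cal G}_A$ of Ref.~\cite{rsd}.

For $A=w$ and $A'=Kw$ with $K>1$, we can first shift $z$ by $-(1-1/K)x$ in the
numerator of Eq.~(\ref{hs}). This produces a constant and a factor $e^p$, with
$p$ linear in $z$. Equation (\ref{rsd}) then gives
\begin{equation}
{\cal G}_{Kw}(x)\ge\exp\Big[-\frac{K-1}{K^2}\,\pi(x,w^{-1}x)\Big]\,{\cal G}_w(x/K).
\label{lower}
\end{equation}
For $x_j=f(\delta_{j,r}-\delta_{j,0})$ and $N\to\infty$, we have
$\pi(x,w^{-1}x)=2f^2\ln r+O(1)$.

We now combine monotonicity with Eqs.~(\ref{main}), (\ref{finiteg}),
(\ref{sandwich}) and (\ref{lower}). For every propagator, every $g$ and any
$N\to\infty$ limit,
\begin{align}
C^{(1)}(r)&\le r^{-\eta_-+o(1)}\quad\text{if }\beta\le2/f^2,&
\eta_-&=\eta_\rho(f)>0,\label{up}\\
C^{(1)}(r)&\ge r^{-\eta_++o(1)}\quad\text{if }\beta\ge2/f^2,&
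\eta_+&=\eta_{1-\rho}(f/K)+\frac{2f^2(K-1)}{K^2}<\frac4\beta .\label{low}
\end{align}
The last inequality uses $\eta_{1-\rho}(t)<2t^2$. Long range order is thus
impossible for $\beta\le2/f^2$, and the phonon exponent $4/\beta$ is impossible
for $\beta\ge2/f^2$. At $\beta=2/f^2$ every VsG model lies in neither phase, and
its correlations are bounded above and below by power laws.

\section{Discussion}

We have obtained the correlations of the self-dual VsG model at the temperature
singled out by its duality. The solution also shows why the Gaussian estimate
of the exponent fails. If $p_i\in[0,1]$ are the eigenvalues of $Y_rY_r^*$, then
$G_r(t)=\prod_i(1-p_i\sin^2\pi t)$. A height difference is therefore
distributed as a sum of independent variables, each equal to $\pm1$ with
probabilities $p_i/4$ and to zero otherwise. The same structure is known for
the charge transmitted through a point contact \cite{ai}. By Eq.~(\ref{norm})
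the variance is
\begin{equation}
\big\langle(\xi_r-\xi_0)^2\big\rangle=\tfrac12\Tr Y_rY_r^*
=\frac{\mu}{\pi^2}\ln r+O(1).
\end{equation}
This is $\mu$ times the phonon value, which identifies $\mu$ as the mobility
and agrees with Ref.~\cite{kh} for $\mu=1/2$. The Gaussian estimate keeps only
the term $2\mu t^2$ in the expansion of $\eta_\rho(t)$. Since the higher terms
multiply the same $\ln r$, they cannot be dropped, and at $t=\mu=1/2$ they
reduce $1/4$ to $1/8$.

As $\rho$ runs from $0$ to $1$, the mobility takes every value between $0$ and
$1$. The family (\ref{family}) is thus a solvable lattice version of the line
of fixed points of the dissipative transition \cite{schmid,cklm,pt}. The
propagators with $\rho$ and $1-\rho$ are an example of the conjugate pairs
mentioned in Ref.~\cite{ns}.

Several ingredients of the solution have a history of their own. The
electrostatics of a periodic array of strips is classical \cite{bis}. The link
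between theta functions and free fermion determinants goes back to Fay
\cite{fay}; see Ref.~\cite{clancey} for Toeplitz operators on multiply
connected domains. Once $B$ is recognized as a hyperelliptic period matrix, the
first form of Eq.~(\ref{parity}) is a case of Thomae's formula \cite{thomae}.
The Appendix separates the two ends of the interval in the manner of Widom
\cite{widom}. What is new here is the identification of the chain with the
array of conductors, and the exact correlations and bounds that follow.

The matrix with eigenvalues $w^{(\rho)}_q$ also occurs in an apparently
unrelated problem. It is the period matrix found by Calabrese, Cardy and Tonni
\cite{cct} for the $N$th R\'enyi entropy of two intervals with cross ratio
$\mu$; its hyperelliptic form was used in Ref.~\cite{gkt}. Appendix C of
Ref.~\cite{cct} proves that the sum of the weights (\ref{rough}) for
$w=w^{(\rho)}$ and $K=1$ equals $\prod_{k=1}^{N-1}F_{k/N}(\mu)^{1/2}$. With
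Gauss's value for $F_s(1/2)$, this gives the critical partition function of the
Kjaer--Hilhorst chain,
\begin{equation}
Z=\prod_{k=1}^{N-1}\frac{\pi^{1/4}}{\Gamma\big(\frac12+\frac k{2N}\big)} .
\end{equation}

The exact solution is confined to $K=1$ and to the family (\ref{family}). For
other propagators and temperatures we have proved only the bounds (\ref{up})
and (\ref{low}), which do not by themselves establish long range order for
$K>1$. Our results concern the VsG model. They do not determine the exponent of
the original hard core lattice gas, which may lie elsewhere on the line of
fixed points.

\appendix
\section{Comparison of the determinants}

We show that $\det(1-X_rX_r^*)/\det(1-H_rH_r^*)$ has a finite positive limit as
$r\to\infty$, for $0<t<1/2$.

First we bound the norms. We have $\|X_r\|\le\sin\pi t<1$. Since $H_r$ involves
only off-diagonal elements of $V$,
\begin{equation}
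\|H_r\|\le\|V-\cos\pi\delta\|=\sup_{|\theta|\le\pi\delta}
\big|e^{i\theta}-\cos\pi\delta\big|=\sin\pi\delta<1 .
\end{equation}

Next we show that the difference is concentrated at the two ends of $J$. For
$x\in E_j$ and $y\in E_k$, the kernel of $X_r-H_r$ is
\begin{equation}
\frac{\sin\pi t}{\pi}\,\frac{\gamma(y)}{\gamma(x)}
\Big[\frac1{x-y}-\frac1{j-k+\delta}\Big].
\end{equation}
Let $\Delta_+$ be the operator with this kernel for $j\ge0>k$ and zero
otherwise, and let $\Delta_-$ be the one for $j<0\le k$. If $\tau$ is
translation by one site, then
\begin{equation}
X_r-H_r=1_J\big(\Delta_++\tau^r\Delta_-\tau^{-r}\big).
\label{ends}
\end{equation}
In $\Delta_\pm$ the bracket equals
$\pm\int_0^\infty\big(e^{-p|x-y|}-e^{-p|j-k+\delta|}\big)dp$. The two distances
are at least $|j-k|-\rho$, and they differ by at most $2$. For each $p$, the
integrand times $\gamma(y)/\gamma(x)$ is therefore a kernel of rank at most
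two, and by Eq.~(\ref{norm}) its Hilbert--Schmidt norm is at most
\begin{equation}
2p\sqrt\mu\;\frac{e^{-p(1-\rho)}}{1-e^{-2p}} .
\end{equation}
This is integrable over $p$, so $\Delta_\pm$ are of trace class.

For an operator $X$ mapping the conductors in $\bar J$ to those in $J$, write
$\hat X=X+X^*$. Then $\|\hat X\|=\|X\|$ and $\det(1-XX^*)=\det(1-\hat X)$. The
required ratio is thus
\begin{equation}
\det\big[1-(1-\hat H_r)^{-1}(\hat X_r-\hat H_r)\big].
\label{ratio}
\end{equation}
As $r\to\infty$, the operators $\hat H_r$ and $\tau^{-r}\hat H_r\tau^r$ converge
strongly to $\hat H_+$ and $\hat H_-$, defined by Eq.~(\ref{H}) with
$J=\{j\ge0\}$ and $J=\{j<0\}$ respectively. The inverses in Eq.~(\ref{ratio})
converge strongly as well, by the norm bound. Multiplication by a trace class
operator turns strong convergence into convergence in trace norm, so
Eq.~(\ref{ends}) gives
\begin{equation}
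(1-\hat H_r)^{-1}(\hat X_r-\hat H_r)=L_++\tau^rL_-\tau^{-r}+o(1),\qquad
L_\pm=(1-\hat H_\pm)^{-1}\hat\Delta_\pm ,
\end{equation}
in trace norm. Since $\tau^r\to0$ weakly, $L_+\tau^rL_-\to0$ in trace norm, and
the determinant (\ref{ratio}) tends to $\det(1-L_+)\det(1-L_-)$.

Finally, $\hat H_+ +\hat\Delta_+$ and $\hat H_- +\hat\Delta_-$ are the strong
limits of $\hat X_r$ and $\tau^{-r}\hat X_r\tau^r$, and so have norm at most
$\sin\pi t<1$. Hence
$1-L_\pm=(1-\hat H_\pm)^{-1}(1-\hat H_\pm-\hat\Delta_\pm)$ is invertible. The
limit is therefore nonzero, and it is positive because it is a limit of positive
numbers.

\end{document}
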